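\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[all]{xy}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{corx}[thmx]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Pic}{Pic}

\begin{document}

\title[A short proof of relative isotriviality]{A Short Proof of Relative Isotriviality for Families of Polarized Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Lu, Sun and Zuo: the classifying map of a smooth family of polarized manifolds with semi-ample canonical sheaves is constant along every entire curve. The proof applies the hard Lefschetz theorem, Griffiths' curvature formula and the maximum principle to all pluricanonical cyclic covers at once. It also shows that a smooth base with injective Kodaira--Spencer map is Kobayashi hyperbolic.
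\end{abstract}

\maketitle

\section{Introduction}

Viehweg and Zuo \cite{VZ03} showed that a variety contains no nonconstant entire curve if it carries a family of canonically polarized manifolds with quasi-finite classifying map. Popa, Taji and Wu \cite{PTW} extended this to nef and big canonical sheaves, and Deng \cite{Den22} to semi-ample ones. Lu, Sun and Zuo \cite[Theorem~A]{LSZ} then removed the hypothesis on the classifying map, as conjectured in \cite{DLSZ}. This note gives a short proof of their theorem.

\begin{thmx}[Relative Isotriviality]\label{thm-A}
Let $(V\to U,\cL)$ be a smooth family of polarized manifolds with semi-ample canonical sheaves and Hilbert polynomial $h$, and let $\varphi:U\to\cM_h$ be its classifying map. Then $\varphi\circ\gamma$ is constant for every holomorphic map $\gamma:\C\to U$.
\end{thmx}

Here $\cM_h$ is Viehweg's coarse moduli scheme, with polarizations taken up to numerical equivalence \cite[Theorem~1.14]{Vie95}. This convention is not spelled out in \cite{LSZ}, but it is needed: if one remembers the isomorphism class of the ample sheaf, the statement fails for some constant families of irregular manifolds. Remark~\ref{convention} gives the exact statement for that finer moduli scheme as well. Since the fibers of $\varphi$ are Zariski closed, we also recover

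\begin{corx}
If some entire curve is Zariski dense in $U$, then all fibers of $V\to U$ are isomorphic.
\end{corx}

The only earlier proof of Theorem~\ref{thm-A} that we know is the one in \cite{LSZ}. It passes to Koll\'ar's finite cover of the moduli scheme and to mild models of compactified families. There it runs the Viehweg--Zuo construction, which needs the Kawamata--Viehweg bigness theorem for direct images and the asymptotics of degenerating Hodge metrics. The canonically polarized and Calabi--Yau cases had been treated by Deng \cite{Den19}, the former through the curvature computation of To and Yeung \cite{TY} for families of K\"ahler--Einstein metrics. None of these tools is used below.

The strategy is as follows. Pull the family back to $\C$, and let $X_t$ be its fibers, of dimension $n\geq1$. An $m$-canonical form $s$ on $X_t$ with smooth divisor defines a cyclic cover of $X_t$ carrying the holomorphic $n$-form $\sigma_0=s^{1/m}$. Multiplying $\sigma_0$ repeatedly by the Kodaira--Spencer class gives classes $\sigma_1,\dots,\sigma_n$ in the cohomology of the cover. We regard the ratios of Hodge norms $|\sigma_k|/|\sigma_0|$ as functions on the space $S$ of \emph{all} pairs $(t,s)$. They remain bounded when the divisor of $s$ degenerates, and the freedom to move $s$ supplies the required positivity. The maximum principle on $S$ then gives $\sigma_1=0$ (Proposition~\ref{schwarz}). By a diagram chase, this forces the Kodaira--Spencer class to vanish (Lemma~\ref{torelli}).

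Several ingredients are borrowed. The classes $\sigma_k$ and Lemma~\ref{higgs} come from Viehweg and Zuo \cite{VZ02,VZ03}. The positivity of the norm $\int|s|^{2/m}$ and the use of Torelli theorems for cyclic covers go back to Kawamata \cite{Kaw82,Kaw85}; see also Green and Griffiths \cite{GG}, who study the covers as $s$ varies. Chains of curvature inequalities like \eqref{chain} appear in \cite{Sch12,TY,BPW,Den22}. Maximizing over $s$ is modeled on Royden's treatment of the Teichm\"uller metric \cite{Roy70}, which is the case $n=1$, $m=2$; for the relation with Hodge norms see \cite{KW}. What we believe to be new is the maximum principle on $S$ in higher dimension, and Lemma~\ref{torelli} in arbitrary Kodaira dimension. That lemma was known for ample \cite{VZ03} and for nef and big \cite{PTW} canonical sheaves. The general question is raised in \cite[\S2.1]{DLSZ}, where the case of Kodaira dimension one is attributed to X.~Lu, Sun and Zuo.

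The same estimate gives a second result, proved in \cite{TY} for ample and in \cite{Den22} for nef and big canonical sheaves.

\begin{thmx}\label{thm-C}
In the situation of Theorem~\ref{thm-A}, suppose that $U$ is smooth and that the Kodaira--Spencer map is injective at every point. Then $U$ is Kobayashi hyperbolic.
\end{thmx}

\section{Cyclic Covers and the Infinitesimal Torelli Lemma}\label{covers}

Let $Y$ be a projective manifold of pure dimension $n$, let $M$ be a line bundle on $Y$, and let $m\geq2$. We call $s\in H^0(Y,M^m)$ \emph{transverse} if it is transverse to the zero section. Its divisor $D$ is then smooth, possibly empty, and
\[
Z=\{\xi\in M : \xi^m=s\}
\]
is a projective manifold, possibly disconnected, with a finite map $\pi:Z\to Y$. We view $\xi$ as a section of $\pi^*M$ and define
\[
j:\Omega^p_Y\otimes M^{-1}\longrightarrow\pi_*\Omega^p_Z,\qquad j(\alpha)=\xi\cdot\pi^*\alpha .
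\]
The $m$-th roots of unity act on $Z$ by $\xi\mapsto\zeta\xi$. A subscript $\chi$ denotes the eigenspace on which each $\zeta^*$ is multiplication by $\zeta$. Near $D$ we may choose coordinates in which $\pi$ is given by $y_1=\xi^m$. There $(\pi_*\Omega_Z^p)_\chi$ is freely generated by the forms $\xi\,dy_I$ and $m\,d\xi\wedge dy_J=\xi\,\frac{dy_1}{y_1}\wedge dy_J$, with $1\notin I,J$. Hence $j$ induces the well-known isomorphisms \cite[\S3]{EV}
\begin{equation}\label{eigen}
H^q\big(Y,\Omega^p_Y(\log D)\otimes M^{-1}\big)\cong H^{p,q}(Z)_\chi .
\end{equation}

\begin{lem}[Infinitesimal Torelli]\label{torelli}
Suppose that $M$ is semi-ample, and let $\ell\in H^1(Y,\Omega^1_Y)$ be the class of an ample line bundle. If $\alpha\in H^1(Y,\Omega^{n-1}_Y\otimes M^{-1})$ satisfies $\ell\cup\alpha=0$ and $j(\alpha)=0$, then $\alpha=0$.
\end{lem}

\begin{proof}
If $n=1$ or $D=\emptyset$, this follows from \eqref{eigen}. Otherwise, the residue sequences
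\[
0\to\Omega^p_Y\to\Omega^p_Y(\log D)\to\Omega^{p-1}_D\to0\qquad(p=n-1,\ n),
\]
twisted by $M^{-1}$, give a diagram with exact rows which commutes up to sign:
\[
\xymatrix@C=1.4em{
H^{n-1,0}(Z)_\chi\ar[r]^-{\res}\ar[d]^{\ell} &
H^0(\Omega_D^{n-2}\otimes M^{-1})\ar[r]^-{\partial}\ar[d]^{\ell} &
H^1(\Omega_Y^{n-1}\otimes M^{-1})\ar[r]^-{j}\ar[d]^{\ell} &
H^{n-1,1}(Z)_\chi\\
H^{n,1}(Z)_\chi\ar[r]^-{\res} &
H^1(\Omega_D^{n-1}\otimes M^{-1})\ar[r]^-{\partial} &
H^2(\Omega_Y^{n}\otimes M^{-1}). &
}
\]
The first vertical map is bijective by the hard Lefschetz theorem, since $\pi^*\ell$ is ample and invariant.

The second vertical map is injective. Indeed, by Bertini's theorem some power of $M|_D$ has a transverse section, which defines a cyclic cover $D'\to D$. The map $j$ of this cover commutes with $\ell$ and embeds $H^0(\Omega_D^{n-2}\otimes M^{-1})$ into $H^{n-2,0}(D')$. On the latter space $\ell$ is injective by hard Lefschetz, because $\dim D'=n-1$.

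Now write $\alpha=\partial\beta$. Then $\partial(\ell\cup\beta)=0$, so $\ell\cup\beta=\ell\cup\res\beta'$ for some $\beta'\in H^{n-1,0}(Z)_\chi$. Therefore $\beta=\res\beta'$ and $\alpha=0$.
\end{proof}

\section{Hodge Bundles on the Space of Pluricanonical Forms}\label{hodge}

Let $B$ be $\C$ or the unit disc, with coordinate $t$. Let $(f:X\to B,\cL)$ be the pull-back of the family of Theorem~\ref{thm-A} by a holomorphic map $B\to U$, and put $K=\Omega^n_{X/B}$. We use the standard theorems on proper holomorphic maps \cite[Chapters~III, IV]{BS}.

For each $m$ the coherent sheaf $f_*K^m$ is torsion free, so we may identify it with $\cO_B^N$. Its fiber $\C^N$ injects into $H^0(X_t,K^m)$ for every $t$, and by Grauert's theorem it is the whole space for $t$ outside a discrete set. Put
\[
S=\big\{(t,s)\in B\times\C^N : \C^N=H^0(X_t,K^m)\text{ and $s$ is transverse on }X_t\big\}.
\]
Countably many discrete sets cannot cover $B$. So semi-ampleness and Bertini's theorem give an $m\geq2$ with $S\neq\emptyset$. We fix any such $m$.

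By Remmert's theorem, the image of $S$ in $B\times\PP^{N-1}$ is the complement of a proper closed analytic subset $\Sigma$. For large $r$ the direct image of $\mathcal I_\Sigma(r)$ on $B$ is a nonzero coherent sheaf, and it has a nonzero section because $B$ is Stein. Thus there is a holomorphic function
\begin{equation}\label{delta}
\delta\not\equiv0\ \text{ on }B\times\C^N,\ \text{ homogeneous of degree $r\geq 1$ in $s$ and vanishing outside }S.
\end{equation}

The cyclic covers $Z_{t,s}\to X_t$ of Section~\ref{covers}, taken with $M=K|_{X_t}$, form a smooth family $g:Z\to S$. It comes with a map $\pi:Z\to X$ and is polarized by $\pi^*\cL$. Let $E^{p,q}\subset R^qg_*\Omega^p_{Z/S}$, $p+q=n$, be the Hodge bundles of its primitive cohomology. They carry the Higgs field $\theta$, the Hodge metric $|e|^2=|\int e\wedge\bar e|$, and the Chern connection $\nabla$ of this metric. On $E^{n,0}$, the connection $\nabla$ is the $(n,0)$-component of the Gauss--Manin connection.

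For a tangent vector $v$ of type $(1,0)$ on $S$, write $\Delta_v\phi=\sum\phi_{a\bar b}v^a\bar v^b$ for the Levi form of a function $\phi$. Griffiths' formula \cite{Gri70} for the curvature of the Hodge bundles reads $\langle\Theta(v,\bar v)e,e\rangle=|\theta_ve|^2-|\theta_v^*e|^2$. It implies that a holomorphic section $e$ of $E^{p,q}$ satisfies, wherever $e\neq0$,
\begin{equation}\label{griffiths}
\Delta_v\log|e|^2\ \geq\ \frac{|\theta_v^*e|^2-|\theta_ve|^2}{|e|^2},\qquad\text{with equality if }\nabla_ve=0 .
\end{equation}

Next we define the iterated Kodaira--Spencer classes $\tau_k\in H^k(X,\Omega^{n-k}_{X/B}\otimes K^{-1})$. Let $\tau_0=1$, and let $\tau_{k+1}$ be the image of $\tau_k$ under the connecting map of
\begin{equation}\label{taut}
0\to\Omega^{p-1}_{X/B}\otimes K^{-1}\xrightarrow{\ dt\wedge\ }\Omega^p_X\otimes K^{-1}\to\Omega^p_{X/B}\otimes K^{-1}\to0,\qquad p=n-k.
\end{equation}
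For $p=n$ this is the tangent sequence of $f$, so $\tau_1|_{X_t}\in H^1(X_t,T_{X_t})$ is the Kodaira--Spencer class, up to sign. The class $\ell=c_1(\cL)\in H^1(X,\Omega^1_X)$ satisfies
\begin{equation}\label{primitive}
\ell\cup\tau_1=0\quad\text{in }H^2(X,\Omega^n_{X/B}\otimes K^{-1}),
\end{equation}
because $dt\wedge\tau_1=0$ by exactness, and $dt\wedge{}:\Omega^n_{X/B}\to\Omega^{n+1}_X$ is an isomorphism. Finally, let $\sigma_k=j(\tau_k)=\xi\cdot\pi^*\tau_k$. This is a holomorphic section of $R^kg_*\Omega^{n-k}_{Z/S}$, and $\sigma_{n+1}=0$.

\begin{lem}\label{higgs}
Each $\sigma_k$ is a section of $E^{n-k,k}$, and $\theta\sigma_k=dt\otimes\sigma_{k+1}$.
\end{lem}

\begin{proof}
The Higgs field is the connecting map of the sequence
\[
0\to g^*\Omega^1_S\otimes\Omega^{p-1}_{Z/S}\to\Omega^p_Z\big/\big(g^*\Omega^2_S\wedge\Omega_Z^{p-2}\big)\to\Omega^p_{Z/S}\to0
\]
(see \cite[\S10.2]{Voi}). The rule $\alpha\mapsto\xi\cdot\pi^*\alpha$ maps \eqref{taut} to this sequence, so the formula follows from the naturality of connecting maps. The $n$-form $\sigma_0$ is primitive, and $\theta$ preserves primitive classes.
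\end{proof}

Note that
\begin{equation}\label{norm}
|\sigma_0|^2=m\int_{X_t}|s|^{2/m}
\end{equation}
extends to a positive continuous function on $B\times(\C^N\setminus0)$. We shall study the smooth functions
\[
a_k=\frac{|\sigma_k|^2}{|\sigma_0|^2}\quad\text{on }S,\qquad a_0=1,\quad a_{n+1}=0 .
\]
They are invariant under scaling of $s$, since the isomorphism $Z_{t,s}\to Z_{t,c^ms}$, $\xi\mapsto c\xi$, multiplies every $\sigma_k$ by $c$. By Lemma~\ref{higgs}, $a_{k-1}>0$ wherever $a_k>0$.

\begin{lem}\label{direction}
At every point of $S$ there is a tangent vector $v$ with $dt(v)=1$ and $\Delta_v\log|\sigma_0|^2\leq0$. If $1\leq k\leq n$ and $a_k>0$ at this point, then
\begin{equation}\label{chain}
\Delta_v\log a_k\ \geq\ \frac{a_k}{a_{k-1}}-\frac{a_{k+1}}{a_k}.
\end{equation}
\end{lem}

\begin{proof}
We first differentiate $\sigma_0$ in a vertical direction $w\in\C^N=H^0(X_t,K^m)$. Over the line $\lambda\mapsto(t,s+\lambda w)$ we have, in local coordinates on $X_t$,
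\[
\sigma_0=\xi\,dy_1\wedge\dots\wedge dy_n,\qquad\xi^m=s+\lambda w,\qquad d\sigma_0=d\lambda\wedge\frac{w}{m(s+\lambda w)}\,\sigma_0 .
\]
So the Gauss--Manin derivative of $\sigma_0$ along $w$ is the class of $\frac{w}{ms}\sigma_0$. As $w$ varies, $w/s$ runs through
\[
H^0(X_t,\cO(D))=H^0\big(X_t,\Omega^n_{X_t}(\log D)\otimes K^{-1}\big),\qquad D=\operatorname{div}(s).
\]
By \eqref{eigen}, the forms $\frac{w}{ms}\sigma_0$ are therefore holomorphic, and the vectors $\nabla_w\sigma_0$ fill up $H^{n,0}(Z_{t,s})_\chi$. This space contains $\nabla_{\partial/\partial t}\,\sigma_0$, because the roots of unity preserve $\nabla$. Hence there is a $w$ such that $v=\partial/\partial t+w$ satisfies $\nabla_v\sigma_0=0$. Since $\theta_v^*\sigma_0=0$, formula \eqref{griffiths} gives $\Delta_v\log|\sigma_0|^2=-a_1\leq0$.

For $k\geq1$, Lemma~\ref{higgs} gives $|\sigma_k|^2=\langle\theta_v\sigma_{k-1},\sigma_k\rangle\leq|\sigma_{k-1}|\,|\theta_v^*\sigma_k|$. Thus \eqref{griffiths} yields
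\[
\Delta_v\log a_k\ \geq\ \Delta_v\log|\sigma_k|^2\ \geq\ \frac{|\sigma_k|^2}{|\sigma_{k-1}|^2}-\frac{|\sigma_{k+1}|^2}{|\sigma_k|^2}.\qedhere
\]
\end{proof}

\begin{lem}\label{bounded}
Each $a_k$ is bounded on the part of $S$ lying over a compact subset of $B$.
\end{lem}

\begin{proof}
Let $t$ range over the compact set. By scaling we may take $s$ in the unit sphere of $\C^N$. Then $|\sigma_0|$ is bounded away from zero by \eqref{norm}, so it suffices to bound $|\sigma_k|$ from above.

Fix a smooth Dolbeault representative $\alpha$ of $\tau_k$ on $X$, and K\"ahler forms $\omega_t\in c_1(\cL|_{X_t})$ depending smoothly on $t$. On $Z_{t,s}$ the class of $\pi^*\omega_t$ is ample. Averaging $\pi^*\omega_t$ with any K\"ahler form in this class, we get a K\"ahler form $\eta$ in the same class with $\eta\geq\frac12\pi^*\omega_t$. The class $\sigma_k$ is represented by the form $\xi\cdot\pi^*\alpha$ of degree $n$, whose pointwise norm satisfies
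\[
\|\xi\cdot\pi^*\alpha\|_\eta^2\ \leq\ 2^n\,\pi^*\big(\|s\|_{\omega_t}^{2/m}\,\|\alpha\|^2_{\omega_t}\big)\ \leq\ C,
\]
with $C$ independent of $(t,s)$. The volume of $(Z_{t,s},\eta)$ is the constant $m\,c_1(\cL|_{X_t})^n/n!$. Now the Hodge norm of a primitive class is the $L^2$-norm of its harmonic representative, and this representative minimizes the $L^2$-norm in its Dolbeault class. Hence $|\sigma_k|$ is bounded.
\end{proof}

\section{An Ahlfors--Schwarz Lemma on $S$ and the Relative Isotriviality}

We keep the notation of Section~\ref{hodge}.

\begin{prop}\label{schwarz}
If $B$ contains the closed disc $\{|t|\leq R\}$, then on $S_R=S\cap\{|t|<R\}$ we have
\[
a_1\leq n(n+1)\,\rho,\qquad\text{where }\ \rho=\frac{R^2}{(R^2-|t|^2)^2}.
\]
\end{prop}

\begin{proof}
Put $\psi_k=a_k/\rho^k$ and $c_k=\sup_{S_R}\psi_k$, so that $c_0=1$ and $c_{n+1}=0$. By Lemma~\ref{bounded} each $c_k$ is finite, and for $k\geq1$ the function $\psi_k$ tends to $0$ uniformly as $|t|\to R$. We claim that
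\begin{equation}\label{step}
\frac{c_k}{c_{k-1}}-\frac{c_{k+1}}{c_k}\leq2k\qquad\text{whenever }k\geq1\text{ and }c_k>0 .
\end{equation}
This suffices: if $q\leq n$ is the last index with $c_q>0$, then summing \eqref{step} over $1\leq k\leq q$ gives $c_1\leq q(q+1)$.

To prove the claim, consider $b=|\delta|^2/|\sigma_0|^{2mr}$. By \eqref{delta} and \eqref{norm} it is invariant under scaling of $s$, and it defines a continuous function on the compact set $P=\{|t|\leq R\}\times\PP^{N-1}$. It vanishes on $\Sigma$ and is positive on a dense subset. After rescaling $\delta$ we have $b\leq1$ on $P$.

For $\varepsilon>0$ the function $\psi_kb^\varepsilon$, extended by zero to $\Sigma$ and to $\{|t|=R\}$, is continuous on $P$. So it attains a positive maximum at a point $p_\varepsilon\in S_R$. For every $p\in S_R$ we have $\psi_k(p_\varepsilon)\geq\psi_k(p)\,b(p)^\varepsilon$. Since $b>0$ on a dense subset, it follows that $\psi_k(p_\varepsilon)\to c_k$ as $\varepsilon\to0$.

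Take the vector $v$ of Lemma~\ref{direction} at $p_\varepsilon$. Then $\Delta_v\log b\geq0$, because $\log|\delta|^2$ is pluriharmonic near $p_\varepsilon$. Also $\Delta_v\log\rho=2\rho$, because $dt(v)=1$. At the maximum point $p_\varepsilon$ we therefore have
\[
0\ \geq\ \Delta_v\log(\psi_kb^\varepsilon)\ \geq\ \frac{a_k}{a_{k-1}}-\frac{a_{k+1}}{a_k}-2k\rho .
\]
Dividing by $\rho$ gives, at the same point,
\[
2k\ \geq\ \frac{\psi_k}{\psi_{k-1}}-\frac{\psi_{k+1}}{\psi_k}\ \geq\ \frac{\psi_k}{c_{k-1}}-\frac{c_{k+1}}{\psi_k}.
\]
Letting $\varepsilon\to0$ proves \eqref{step}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-A}]
Let $X\to B=\C$ be the pull-back of the family by $\gamma$. Letting $R\to\infty$ in Proposition~\ref{schwarz}, we find that $\sigma_1=j(\tau_1)$ vanishes on $S$. By \eqref{primitive} and Lemma~\ref{torelli}, the Kodaira--Spencer class $\tau_1|_{X_t}$ vanishes for all $t$ in the image of $S$, which is a nonempty open subset of $\C$.

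By semicontinuity, $h^1(X_t,T_{X_t})$ is constant on some disc in this open set. A family with constant $h^1(X_t,T_{X_t})$ and vanishing Kodaira--Spencer classes is locally trivial \cite[Theorem~4.6]{Kod}. So $X$ is a product $Y\times B_0$ over a smaller disc $B_0$, and the class $c_1(\cL|_{X_t})\in H^2(Y,\mathbb Z)$ does not depend on $t\in B_0$. Hence the holomorphic map $\varphi\circ\gamma$ is constant on $B_0$, and therefore on $\C$.
\end{proof}

\begin{rmk}\label{convention}
Let $\cM_h'$ be the finer moduli scheme of \cite[Theorem~1.13]{Vie95}, to which \cite{LSZ} refers. Its points are isomorphism classes of pairs $(Y,\mathcal H)$ with $\mathcal H$ an ample sheaf. The proof above shows that $B_0$ is mapped into the image of a morphism
\[
\Pic^0(Y)\to\cM_h',\qquad\mathcal N\mapsto(Y,\mathcal H\otimes\mathcal N).
\]
This image is closed, so it contains the whole entire curve. In particular Theorem~\ref{thm-A} holds for $\cM_h'$ when $H^1(Y,\cO_Y)=0$. It also holds when $\cL=\omega_{V/U}$, since then $Y$ determines the pair. In general the motion along $\Pic^0(Y)$ cannot be excluded. For instance, let $Y$ be a curve of genus at least two, let $U=\Pic^1(Y)$, and polarize $Y\times U\to U$ by a Poincar\'e bundle. Then $U\to\cM_h'$ has finite fibers, while $U$ is covered by nonconstant entire curves.
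\end{rmk}

\section{Kobayashi Hyperbolicity}

In this section only, we also use Siu's theorem that plurigenera are constant in smooth projective families \cite{Siu}. It implies that pluricanonical forms extend to nearby fibers, and that the condition $\C^N=H^0(X_t,K^m)$ in the definition of $S$ always holds.

\begin{proof}[Proof of Theorem~\ref{thm-C}]
Fix a point of $U$ and a transverse $m$-canonical form on its fiber, with $m\geq2$. Extend it to a holomorphic family of transverse forms $s(u)$, for $u$ in a neighborhood $W$. For $w\in T_uU$ with Kodaira--Spencer class $\tau(w)$, put
\[
F(w)=\frac{|j(\tau(w))|^2}{|j(1)|^2},
\]
where the Hodge norms are taken on the cover defined by $s(u)$. These covers form a smooth family over $W$, so $F$ is a smooth hermitian form on $T_W$. It is positive definite by Lemma~\ref{torelli} and by \eqref{primitive}, applied to a disc tangent to $w$.

Let $\gamma$ be a holomorphic map from the unit disc to $U$ with $\gamma(0)\in W$. The point $(0,s(\gamma(0)))$ lies in the space $S$ of the pulled-back family, and the value of $a_1$ there is $F(\gamma'(0))$. Proposition~\ref{schwarz} with $R\to1$ gives $F(\gamma'(0))\leq n(n+1)$. Thus the Kobayashi--Royden pseudometric of $U$ is locally bounded below by a hermitian metric. By Royden's criterion \cite{Roy71}, this is equivalent to Kobayashi hyperbolicity.
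\end{proof}

\end{document}
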